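# Gaussian fluctuations in the Moshe–Neuberger–Shapiro ensemble and the classification of critical mesoscopic limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johansson and Lambert smoothed the spectral cutoff in the GUE kernel and showed that, at a critical mesoscopic scale, linear statistics converge to a random field, which they described by its cumulants. We compute the Laplace transform of this field as a Fredholm determinant. The field is Gaussian exactly when the cutoff is a Fermi–Dirac function or a sharp step. In particular, the critical Moshe–Neuberger–Shapiro ensemble is Gaussian, contrary to the non-Gaussianity theorem of Johansson and Lambert. We then allow arbitrary occupation numbers near the Fermi level, for orthogonal polynomials with slowly varying recurrence coefficients. We describe every limit with bounded variance and determine which ones are Gaussian.

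## 1 Introduction and results

### 1.1 Introduction

Mesoscopic linear statistics of the GUE, and of many orthogonal polynomial ensembles, converge to a Gaussian field whose variance is the squared $H^{1/2}$ norm [FKS, BD, La]. Johansson and Lambert [JL] studied what happens when the sharp cutoff in the GUE kernel is replaced by a smooth shape. Their main example is the Moshe–Neuberger–Shapiro (MNS) ensemble [MNS, J], which describes harmonically trapped free fermions at positive temperature. They found a transition from GUE to Poisson fluctuations.

At the transition, their main theorem [JL, Theorem 1.7] gives a limit field for monotone shapes with exponentially decaying derivative. Its cumulants are multiple integrals summed over compositions and permutations. They left open the Laplace transform, a more direct description of the MNS field, and the reason why the MNS shape is special.

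We answer these questions, and one answer requires a correction. Theorem 1.8 of [JL] asserts that the critical field is never Gaussian. For the MNS shape, the proof rests on a computer evaluation of an integral in the fourth cumulant. We prove that the MNS field is Gaussian. Appendix B checks by hand that the quantity in question vanishes. The convergence theorem of [JL] is not affected.

This conclusion agrees with the physics literature. At equilibrium, the Dzyaloshinskii–Larkin theorem [DL] says that density correlations of order above two vanish for linearly dispersing fermions. Gutman, Gefen and Mirlin [GGM] derived a formal determinant for general occupation functions and observed that it is generally not Gaussian. For the MNS model with a fixed number of particles, local statistics are studied in [LW] and variances in [GMST]. A Gaussian critical regime in a different model, $\beta$-ensembles with $\beta\to0$, was recently found in [DLP].

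### 1.2 The modified ensembles

For each $N$, let $\mu$ be a probability measure on $\mathbb R$ whose orthonormal polynomials $\varphi_k$ form a basis of $L^2(\mu)$, with
$$x\varphi_k=a_{k+1}\varphi_{k+1}+b_k\varphi_k+a_k\varphi_{k-1}.$$
All these objects may depend on $N$.

**Definition 1.1.** Given occupation numbers $p_k\in[0,1]$ with $\sum p_k<\infty$, the *modified ensemble* $\{X_i\}$ is the determinantal process with kernel $\sum_kp_k\varphi_k(x)\varphi_k(y)$ with respect to $\mu$.

Fix $a>0$, $b\in\mathbb R$ and $\theta\in(0,\pi)$, and put $x_0=b+2a\cos\theta$ and $v=2a\sin\theta$. Given a scale $L=L_N\to\infty$ and a real function $f$, let
$$y(x)=\frac{L(x-x_0)}{2\pi v},\qquad \tilde\Xi f=\sum_if(y(X_i))-\mathbb E\sum_if(y(X_i)).$$
Let $\nu_{kl}$ be the image of $L\varphi_k\varphi_l\,d\mu$ under $x\mapsto y(x)$, and let $\nu_k=\nu_{kk}$. We assume that there is $M=M_N$, with $L\ll M\le N/4$, such that:

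**(A1)** $a_N\to a$, $b_N\to b$, and $\sum_{|k-N|\le3M}(|a_{k+1}-a_k|+|b_{k+1}-b_k|)\to0$.

**(A2)** The measure $\nu^{\rm out}=L^{-1}\sum_{|k-N|>M}|p_k-\mathbf 1_{k<N}|\,\nu_k$ tends to zero on compact sets.

Condition (A2) holds trivially if $p_k=\mathbf 1_{k<N}$ for $|k-N|>M$. Nothing is assumed about $p_k$ for $|k-N|\le M$.

The GUE, normalized as in [JL], has $a_k=\pi^{-1}\sqrt{k/N}$ and $b_k=0$. It satisfies (A1) whenever $M=o(N)$. Condition (A1) also holds for convergent coefficients of bounded variation. It holds for the class $a_k=a+O(k^{-\beta})$, $b_k=b+O(k^{-\beta})$ of [BD] when $M\ll N^\beta$.

We write $\hat f(s)=\int f(x)e^{-2\pi isx}dx$, $\check f(x)=\hat f(-x)$ and $\|f\|_{H^{1/2}}^2=\int|s||\hat f(s)|^2ds$. The Fourier multiplier with symbol $h$ is $h(D)$, and the Hilbert transform is $\mathcal H=-i\operatorname{sgn}(D)$. Let
$$\psi_\tau(s)=\frac1{1+e^{s/\tau}}\quad(\tau>0),\qquad \psi_0=\mathbf 1_{(-\infty,0)},\qquad P=\psi_0(D).$$
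A *shape* is a measurable function $\Psi:\mathbb R\to[0,1]$ with $\Psi-\psi_0\in L^1$.

### 1.3 Main results

For $f\in C_c^1(\mathbb R)$, define the operator
$$\mathcal R_f=e^f-1-\xi P\bar\xi,\qquad \xi=2\sinh(f/2)\,e^{i\mathcal Hf/2}.$$

**Theorem 1.2.** *Assume (A1) and (A2). Suppose that $s\mapsto p_{N+\lfloor sL\rfloor}-\Psi(s)$ tends to zero in $L^1(-M/L,M/L)$ for a shape $\Psi$, and put $\Delta=\Psi-\psi_0$. Then, for $f\in C_c^1$, $\tilde\Xi f$ converges in law to a random variable $\Xi_\Psi f$ with*
$$\mathbb E\,e^{\Xi_\Psi f}=\exp\Big(\tfrac12\|f\|_{H^{1/2}}^2-2\int\Delta\int f\Big)\,\det\big(1+\Delta(D)\mathcal R_f\big)^2.\tag{1.1}$$
*For the GUE with $p_k=\Psi((k-N)/L)$ and a non-increasing shape $\Psi$, the hypotheses hold for all $1\ll L\ll N$ and $|x_0|<2/\pi$. In this case the convergence in law extends to all compactly supported $f\in H^{1/2}$.*

*Proof.* Sections 3.1 and 4.3. ∎

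The setting of [JL] is $x_0=0$ and $L=4N^\alpha$, and their field $\Xi_{\Psi,\tau}$ is our $\Xi_{\Psi(\cdot/\tau)}$. Theorem 1.2 removes their assumptions that the shape is differentiable with exponentially decaying derivative and that $f$ is bounded. The integrability of $\Delta$ cannot be dropped; see Remark 4.5.

**Theorem 1.3.** *For a shape $\Psi$, the following are equivalent.*

1. *The field $\Xi_\Psi$ is Gaussian.*
2. *For some open interval $I$, the third and fourth cumulants of $\Xi_\Psi f$ vanish for all $f\in C_c^\infty(I)$.*
3. *$\Psi=\psi_\tau(\cdot-c)$ almost everywhere, for some $\tau\ge0$ and $c\in\mathbb R$.*

*For $\tau>0$, let $f^\tau(y)=f(\log y/4\pi^2\tau)\mathbf 1_{y>0}$. Then*
$$\Xi_{\psi_\tau}f\overset{d}{=}\Xi_{\psi_0}f^\tau\sim\mathcal N\Big(0,\int|\hat f(u)|^2\,u\coth\frac u{2\tau}\,du\Big).\tag{1.2}$$

*Proof.* Sections 3.2 and 3.3. ∎

Thus the MNS field is the GUE field on a half-line, read in logarithmic coordinates. For the other shapes in their class, Johansson and Lambert proved non-Gaussianity by looking at large scales. Theorem 1.3 detects it on every interval, by a cumulant of order at most four.

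The MNS matrix model itself has exactly $N$ eigenvalues [MNS, J]. To sample them, choose an $N$-element set $\mathcal S\subset\{0,1,\dots\}$ with probability proportional to $\exp(-\sum_{k\in\mathcal S}k/\tau L)$. Then take the modified GUE with $p_k=\mathbf 1_{k\in\mathcal S}$.

**Corollary 1.4.** *Let $\tau>0$, $1\ll L\ll N$ and $|x_0|<2/\pi$. In the MNS matrix model, $\tilde\Xi f$ converges to the Gaussian law (1.2) for every compactly supported $f\in H^{1/2}$.*

*Proof.* Section 4.4. ∎

We now drop all assumptions on the occupation numbers in the window $|k-N|\le M$. For $|k-N|\le3M$, define $\theta_k\in(0,\pi)$ by $x_0=b_k+2a_k\cos\theta_k$. Define phases by $\omega_N=0$ and $\omega_{k+1}-\omega_k=\theta_k$.

**Definition 1.5.** A *profile* is a pair $m=(\Psi,\chi)$ of measurable functions with $0\le\Psi\le1$ and $|\chi|\le\min(\Psi,1-\Psi)$, such that $\Psi-\Psi^0\in L^1$ for one of the *backgrounds* $\Psi^0=\psi_0,\,1-\psi_0,\,0,\,1$. We say that $p$ has *local limit* $m$ at $c=c_N$ if, with $k=c+\lfloor sL\rfloor$,
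$$p_k\rightharpoonup\Psi(s),\qquad p_ke^{-2i\omega_k}\rightharpoonup\chi(s)\qquad\text{weak-}*\text{ in }L^\infty(\mathbb R).$$

For the GUE at $x_0=0$, $\chi$ measures the imbalance between even and odd levels. In Section 3.1 we attach to each profile an explicit functional $\Lambda_m$. For $m=(\Psi,0)$ with $\Psi$ a shape, it is the logarithm of (1.1).

**Theorem 1.6.** *Assume (A1) and (A2).*

**(i)** *If $f\in C_c^1$ and $\operatorname{Var}\tilde\Xi f\to\infty$, then $\tilde\Xi f/(\operatorname{Var}\tilde\Xi f)^{1/2}\Rightarrow\mathcal N(0,1)$.*

**(ii)** *Suppose that $\operatorname{Var}\tilde\Xi f$ is bounded for every $f\in C_c^1$. Then every subsequence has a further subsequence along which, for all $f\in C_c^1$,*
$$\log\mathbb Ee^{\tilde\Xi f}\to\sum_j\Lambda_{m_j}(f)+\lambda_+\int(e^f-1-f)+\lambda_-\int(e^{-f}-1+f).\tag{1.3}$$
*Here $\lambda_\pm\ge0$, and the $m_j$ are at most countably many local limits of $p$, at centers $c_j$ with $|c_i-c_j|/L\to\infty$ for $i\ne j$. Each $\Lambda_{m_j}$ is the log-Laplace functional of a random field. So the limit is a sum of independent fields: one for each profile, a centered Poisson process of particles, and one of holes.*

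**(iii)** *The limit in (1.3) is Gaussian if and only if $\lambda_+=\lambda_-=0$ and, for every $j$, $\chi_j=0$ and $\Psi_j$ is $0$, $1$, or $\psi_\tau(\pm(\cdot-c))$ for some $\tau\ge0$ and $c\in\mathbb R$.*

*Proof.* Section 4.2. ∎

Part (i) is of a classical type [So] and is included for completeness. In (iii), Gaussianity refers to the whole field. We do not decide whether a single nonzero statistic of a non-Gaussian field can be Gaussian.

### 1.4 Outline of the main ideas

The second derivative of the log-Laplace transform is the variance of a tilted determinantal process. We express it as a trace with two Hilbert–Schmidt factors, which still makes sense after the mean has become infinite. It depends only on the compression of the kernel to the support of $f$.

At zero temperature, tilting is a conjugation that commutes with $f$, so the variance does not change and the field is Gaussian. The Fermi–Dirac kernel is unitarily equivalent to a compression of the zero temperature kernel, so its field is Gaussian too. This equivalence is classical: see [KP], and [BW] for its counterpart in quantum field theory. Conversely, vanishing cumulants force a functional equation that characterizes the hyperbolic sine.

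The tilted kernel is known from [Bu]. The use of resolvents on mesoscopic scales follows [BD]. The extraction of profiles is the concentration-compactness argument of [Li].

### 1.5 Overview of the rest of the paper

Section 2 contains the operator identities, Section 3 studies the limit fields, and Section 4 proves convergence. Appendix A proves the required asymptotics for orthogonal polynomials. Appendix B contains the direct check of the fourth cumulant.

## 2 The Laplace transform of linear statistics

Let $K$ and $F$ be bounded self-adjoint operators with $0\le K\le1$. Put $Q=1-K$ and
$$H=Q^{1/2}FK^{1/2},\qquad V(K,F)=\|H\|_2^2,$$
where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. For real $t$, let $g=e^{tF}-1$, $\tilde g=e^{-tF}-1$, and
$$A=1+K^{1/2}gK^{1/2},\qquad\tilde A=1+Q^{1/2}\tilde gQ^{1/2}.$$
Both operators lie between $e^{-|t|\|F\|}$ and $e^{|t|\|F\|}$. In particular $1+gK$ is invertible. Define the tilted kernel
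$$K_t=e^{tF/2}K(1+gK)^{-1}e^{tF/2}=e^{tF/2}K^{1/2}A^{-1}K^{1/2}e^{tF/2}.$$
Since $1+\tilde gQ=e^{-tF}(1+gK)$, we have
$$1-K_t=e^{-tF/2}Q^{1/2}\tilde A^{-1}Q^{1/2}e^{-tF/2}.\tag{2.1}$$
Finally, set
$$\Lambda(K,F)=\int_0^1(1-t)V(K_t,F)\,dt\ \ge0,\qquad\text{so that}\quad\frac{d^2}{dt^2}\Lambda(K,tF)=V(K_t,F).$$
By (2.1), $\Lambda(1-K,F)=\Lambda(K,-F)$.

**Lemma 2.1.**

**(i)** *If $V(K,F)<\infty$, then*
$$V(K_t,F)=\operatorname{Tr}[HA^{-1}H^*\tilde A^{-1}].\tag{2.2}$$
*This lies between $e^{-2|t|\|F\|}V(K,F)$ and $e^{2|t|\|F\|}V(K,F)$. It extends analytically to the strip $|\operatorname{Im}t|\,\|F\|<1$, with local bounds depending only on $\|F\|$ and $V(K,F)$.*

**(ii)** *If $U$ is an isometry, then $\Lambda(K,UFU^*)=\Lambda(U^*KU,F)$, and likewise for $V$.*

**(iii)** *Let $0\le K^0\le1$ with $V(K^0,F)<\infty$, and suppose that $\Delta=K-K^0$ is trace class. Then $V(K,F)<\infty$ and, with $g=e^F-1$,*
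$$V(K,F)-V(K^0,F)=\operatorname{Tr}\Delta(FQF-FK^0F),\tag{2.3}$$
$$\Lambda(K,F)-\Lambda(K^0,F)=\log\det\big(1+\Delta g(1+K^0g)^{-1}\big)-\operatorname{Tr}\Delta F.\tag{2.4}$$

*Proof.* By polar decomposition, $V(K,F)=\|TFS^*\|_2^2$ whenever $S^*S=K$ and $T^*T=Q$.

(i) Apply this to $K_t$, with $S=A^{-1/2}K^{1/2}e^{tF/2}$ and $T=\tilde A^{-1/2}Q^{1/2}e^{-tF/2}$. This gives $V(K_t,F)=\|\tilde A^{-1/2}HA^{-1/2}\|_2^2$, hence (2.2) and the bounds. In the strip, the real parts of $A$ and $\tilde A$ are at least $e^{-|t|\|F\|}\cos1$.

(ii) For $V$, take $S=K^{1/2}U$ and $T=Q^{1/2}U$. For $\Lambda$, note that $(1+UgU^*K)U=U(1+gU^*KU)$, so compression commutes with tilting.

(iii) On positive operators, $\langle X,Y\rangle=\|X^{1/2}Y^{1/2}\|_2^2$ is symmetric and additive in each argument. Also $V(K,F)=\langle K,FQF\rangle=\langle FKF,Q\rangle$. Using $K+\Delta_-=K^0+\Delta_+$, where $\Delta_\pm$ are the positive and negative parts of $\Delta$, we get finiteness and (2.3).

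Now replace $F$ by $tF$. The difference
$$\Delta_t=K_t-K_t^0=e^{tF/2}(1+Kg)^{-1}\Delta(1+gK^0)^{-1}e^{tF/2}$$
is smooth in trace norm, and the $t$-derivative of the log-determinant in (2.4) is $\operatorname{Tr}F\Delta_t$. Since $\partial_tK_t=\frac12(FK_t+K_tF)-K_tFK_t$, its second derivative is
$$\operatorname{Tr}\Delta_t\big(F(1-K_t)F-FK_t^0F\big).$$
By (2.3) this equals $V(K_t,F)-V(K_t^0,F)$. Both sides of (2.4) vanish to second order at $t=0$, so they agree. ∎

For a modified ensemble, $K$ is diagonal in the basis $(\varphi_k)$, and we let $F$ be multiplication by $f(y(x))$. Its matrix is $F(k,l)=L^{-1}\int f\,d\nu_{kl}$. Taking $K^0=0$ in (2.4) gives
$$\Lambda(K,F)=\log\det(1+Kg)-\operatorname{Tr}KF=\log\mathbb Ee^{\tilde\Xi f},\qquad V(K,F)=\operatorname{Var}\tilde\Xi f.$$

**Lemma 2.2.** *Let $K,K^0$ have summable occupation numbers $p,p^0$. Let $K(u)=K^0+u(K-K^0)$, $g=e^F-1$, $\tilde g=e^{-F}-1$ and $\mathcal R(u)=g(1+K(u)g)^{-1}$. Then*
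$$\Lambda(K,F)-\Lambda(K^0,F)=\int_0^1\sum_k(p_k-p_k^0)\,(\mathcal R(u)-F)(k,k)\,du,\tag{2.5}$$
$$0\le g-\mathcal R(u)\le e^{\|F\|}gK(u)g,\qquad0\le\mathcal R(u)+\tilde g\le e^{\|F\|}\tilde g(1-K(u))\tilde g.\tag{2.6}$$
*Both $|\Lambda(K,F)-\Lambda(K^0,F)|$ and $|V(K,F)-V(K^0,F)|$ are at most $C\sum_k|p_k-p_k^0|\,(F^2)(k,k)$. The constant depends only on $\|F\|$, and for $V$ we may take $C=1$.*

*Proof.* Differentiating the determinant in $u$ gives (2.5). The bounds (2.6) follow from
$$g(1+Kg)^{-1}=g-gK^{1/2}A^{-1}K^{1/2}g=-\tilde g+\tilde gQ^{1/2}\tilde A^{-1}Q^{1/2}\tilde g,\tag{2.7}$$
where $t=1$. They imply $-CF^2\le\mathcal R(u)-F\le CF^2$. The estimate for $V$ follows from (2.3). ∎

## 3 The limit fields

### 3.1 The determinant formula

On $L^2(\mathbb R;\mathbb C^2)$, let $\mathcal F(h_+,h_-)(s)=(\hat h_+(s),\hat h_-(-s))$. We identify a profile with a matrix function and put
$$m=\begin{pmatrix}\Psi&\chi\\\bar\chi&\Psi\end{pmatrix},\qquad K_m=\mathcal F^*m\mathcal F,\qquad\Lambda_m(f)=\Lambda(K_m,f),$$
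where $f\in C_c^1$ acts by multiplication on both components.

For a bounded interval $I$, the operator $\mathbf 1_I(K_m-K_{m'})\mathbf 1_I$ has trace norm at most $C|I|\,\|m-m'\|_{L^1}$. Indeed, factoring $m-m'$ writes it as a product of two Hilbert–Schmidt operators. By Lemma 2.1(ii) we may compress to $I\supset\operatorname{supp}f$. So (2.4) applies with $K^0=K_{(\Psi^0,0)}$.

**Lemma 3.1.** *For $f\in C_c^1$, we have $\Lambda(P,f)=\frac14\|f\|_{H^{1/2}}^2$ and $g(1+Pg)^{-1}=\mathcal R_f$, where $g=e^f-1$.*

*Proof.* The tilted kernel $P_t$ is the orthogonal projection onto $e^{tf/2}\operatorname{Ran}P$. Let $f_-=Pf$. Since $\hat f\in L^1$, the functions $e^{\pm tf_-}$ are bounded and preserve $\operatorname{Ran}P$. Moreover $e^{tf/2}=U_te^{tf_-}$, where $U_t=e^{it\mathcal Hf/2}$ is unitary and commutes with $f$. Hence $P_t=U_tPU_t^*$, and
$$V(P_t,f)=V(P,f)=\iint_{s<0<s'}|\hat f(s'-s)|^2\,ds\,ds'=\tfrac12\|f\|_{H^{1/2}}^2.$$
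This proves the first claim. By (2.7), $g(1+Pg)^{-1}=g-ge^{-f/2}P_1e^{-f/2}g=\mathcal R_f$. ∎

The second component of $K_{(\Psi,0)}$ is the complex conjugate of the first. So for background $\psi_0$, with $\Delta=\Psi-\psi_0$,
$$\Lambda_m(f)=\tfrac12\|f\|_{H^{1/2}}^2+\log\det\big(1+(K_m-K_{(\psi_0,0)})(\mathcal R_f\oplus\overline{\mathcal R_f})\big)-2\int\Delta\int f.\tag{3.1}$$
For $\chi=0$ this is the logarithm of (1.1). For background $0$,
$$\Lambda_m(f)=\log\det(1+K_m(e^f-1))-2\int\Psi\int f.\tag{3.2}$$
The other two backgrounds reduce to these. Background $1$ is handled by $\Lambda_m(f)=\Lambda_{1-m}(-f)$. Background $1-\psi_0$ is handled by exchanging the two components, which replaces $(\Psi(s),\chi(s))$ by $(\Psi(-s),\bar\chi(-s))$.

These formulas show that $\Lambda_m(f)$ is continuous under $L^1$ convergence of $m$. Translating $m$ conjugates $K_m$ by a unitary multiplication operator, so it does not change $\Lambda_m$.

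### 3.2 The Fermi–Dirac field is Gaussian

Let $\tau>0$ and $\kappa=2\pi^2\tau$. The characteristic function of the logistic law gives
$$\int e^{2\pi isx}(-\psi_\tau'(s))\,ds=\frac{\kappa x}{\sinh\kappa x}.$$
Integrating by parts, the inverse Fourier transform of $\psi_\tau-\psi_0$ is
$$\frac1{2\pi i}\Big(\frac\kappa{\sinh\kappa x}-\frac1x\Big).\tag{3.3}$$
Since $P$ has kernel $\frac12\delta+\mathrm{p.v.}\frac1{2\pi i(x-y)}$, the operator $\psi_\tau(D)$ has kernel $\frac12\delta+\mathrm{p.v.}\frac\kappa{2\pi i\sinh\kappa(x-y)}$.

Define an isometry $U$ of $L^2(\mathbb R)$ onto the subspace $L^2(0,\infty)$ by $(Uh)(e^{2\kappa x})=(2\kappa e^{2\kappa x})^{-1/2}h(x)$. The identity
$$\frac{2\kappa e^{\kappa(x+y)}}{e^{2\kappa x}-e^{2\kappa y}}=\frac\kappa{\sinh\kappa(x-y)}$$
shows that $U^*PU=\psi_\tau(D)$. Also $UfU^*=f^\tau$. By Lemmas 2.1(ii) and 3.1,
$$\Lambda_{(\psi_\tau,0)}(f)=2\Lambda(P,f^\tau)=\tfrac12\|f^\tau\|_{H^{1/2}}^2.$$
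This is quadratic in $f$, so the field is Gaussian. Its variance is
$$2V(\psi_\tau(D),f)=2\int|\hat f(u)|^2\int\psi_\tau(s)(1-\psi_\tau(s+u))\,ds\,du.$$
The inner integral equals $u/(1-e^{-u/\tau})$, and symmetrizing in $u$ gives (1.2). The case $\tau=0$ is Lemma 3.1. This proves $3\Rightarrow1$ in Theorem 1.3, and $1\Rightarrow2$ is trivial.

### 3.3 There are no other Gaussian profiles

The next proposition gives the remaining implication $2\Rightarrow3$.

**Proposition 3.2.** *Let $m=(\Psi,\chi)$ have background $\psi_0$, and let $I$ be an open interval. Suppose that the coefficients of $t^3$ and $t^4$ in $\Lambda_m(tf)$ vanish for all $f\in C_c^\infty(I)$. If $I=\mathbb R$ or $\chi=0$, then $\chi=0$ and $\Psi$ is a translate of some $\psi_\tau$, $\tau\ge0$.*

*Proof.* Translate $m$ so that $\Delta=\Psi-\psi_0$ has integral zero. Off the diagonal, $K_m$ has the continuous kernel
$$\mathbf k(x,y)=\begin{pmatrix}\mathsf k(x-y)&h(x+y)\\\overline{h(x+y)}&\mathsf k(y-x)\end{pmatrix},\qquad\mathsf k(x)=\frac{\phi(x)}{2\pi ix},\qquad h=\check\chi,$$
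where $\phi(x)=1+2\pi ix\check\Delta(x)$. Thus $\phi(x)=1+o(x)$ at the origin and $\phi(-x)=\overline{\phi(x)}$. Both $\mathsf k$ and $h$ vanish at infinity.

*Step 1: cycle identities.* Let $n\in\{3,4\}$. Take $f_1,\dots,f_n\in C_c^\infty(I)$ with disjoint supports, put $F=\sum t_if_i$, and extract the coefficient of $t_1\cdots t_n$ from (2.2).

Terms containing a higher power of $F$ do not contribute. For $i\ne j$, the operator $f_iQf_j=-f_iK_mf_j$ is Hilbert–Schmidt. There remain $n-1$ terms, each with sign $(-1)^{n-1}$. Integrating twice in $t$, we find that the coefficient in $\Lambda_m$ is $(-1)^{n-1}\int C_n\prod f_i(x_i)\,dx_i$, where
$$C_n(x_1,\dots,x_n)=\sum_{\text{cyclic orders }\pi}\operatorname{tr}\big[\mathbf k(x_{\pi1},x_{\pi2})\cdots\mathbf k(x_{\pi n},x_{\pi1})\big].$$
Hence $C_3=C_4=0$ at distinct points of $I$.

If $I=\mathbb R$, translate all points to $+\infty$, which removes $h$. Reversing a cycle conjugates its product, so the two components contribute equally. In both cases we obtain, for distinct points sufficiently close together,
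$$\sum_{\text{cyclic orders }\pi}\mathsf k(x_{\pi1}-x_{\pi2})\cdots\mathsf k(x_{\pi n}-x_{\pi1})=0,\qquad n=3,4.\tag{3.4}$$

*Step 2: the kernel near zero.* For $n=3$, (3.4) says that $\phi(x)\phi(y)\overline{\phi(x+y)}$ is real. So near zero, $\arg\phi$ is continuous and additive. It is also $o(x)$, hence it vanishes. Therefore $S(x)=x/\phi(x)$ is real, odd and continuous near zero, with $S'(0)=1$.

Write $S_{ij}=S(x_i-x_j)$. After clearing denominators, the case $n=4$ reads
$$S_{12}S_{34}-S_{13}S_{24}+S_{14}S_{23}=0.$$
At the points $(x,y,0,-y)$ this becomes
$$S(x+y)+S(x-y)=\frac{S(2y)}{S(y)}\,S(x).$$
Subtract $2S(x)$, divide by $y^2$, and let $y\to0$ in the sense of distributions. We get $S''=\kappa^2S$ for a real constant $\kappa^2$. So $\check\Delta$ is given by (3.3) near zero, where it is understood to vanish if $\kappa=0$.

*Step 3: the kernel everywhere.* The function $s\Delta(s)$ is nonnegative, and
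$$\int\Delta(s)\frac{1-\cos2\pi sx}{2\pi s}\,ds=\int_0^x\operatorname{Im}\check\Delta=O(x^2).$$
By Fatou's lemma, $s\Delta(s)\,ds$ is a finite positive measure. Its inverse Fourier transform is $\check\Delta'/2\pi i$, which is analytic near zero. A characteristic function that is analytic near zero is analytic in a strip around $\mathbb R$ [Lu, Theorem 7.1.1].

Evaluating at zero gives $\kappa^2=24\pi^2\int s\Delta(s)\,ds\ge0$. So $\check\Delta$ equals (3.3) on all of $\mathbb R$, and $\Psi=\psi_\tau$ with $\tau=\kappa/2\pi^2\ge0$.

*Step 4: $\chi$ vanishes.* If $\tau=0$, this follows from $|\chi|\le\min(\Psi,1-\Psi)$. Let $\tau>0$ and $I=\mathbb R$, so that $S(x)=\sinh(\kappa x)/\kappa$ on $\mathbb R$. Evaluate $C_n$ at $x_1+X,\dots,x_{n-1}+X,-X$ and let $X\to\infty$. With $h_i=h(x_i)$, we get
$$\sum_{\pi\in\mathfrak S_{n-1}}\bar h_{\pi1}\,\mathsf k(x_{\pi1}-x_{\pi2})\cdots\mathsf k(x_{\pi(n-2)}-x_{\pi(n-1)})\,h_{\pi(n-1)}=0.$$
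For $n=3$ this says that $\bar h_1h_2$ is real. After removing a constant phase, $h$ is therefore real. For $n=4$ it then says
$$h_1h_2S_{12}+h_2h_3S_{23}+h_3h_1S_{31}=0.$$

Suppose that $h\not\equiv0$, and fix $x_2\ne x_3$ with $h_2h_3\ne0$. As a function of $x_1$, the last identity gives $h(x)(\alpha e^{\kappa x}+\beta e^{-\kappa x})=1$ on $\mathbb R$, for some real constants $\alpha,\beta$. Since $h$ is continuous and vanishes at infinity, $\alpha\beta>0$. Thus $h$ is a nonzero multiple of a translate of $1/\cosh\kappa x$, and $|\chi(s)|$ is a positive multiple of $1/\cosh(s/2\tau)$. This contradicts $|\chi|\le\min(\psi_\tau,1-\psi_\tau)\le e^{-|s|/\tau}$. ∎

**Lemma 3.3.** *Let $m$ have background $0$ or $1$. If $t\mapsto\Lambda_m(tf)$ is quadratic for every $f\in C_c^1$, then $m$ equals its background.*

*Proof.* We may assume that the background is $0$. For $f\ge0$ and $t<0$, (3.2) gives $\Lambda_m(tf)\le2|t|\,\|\Psi\|_{L^1}\|f\|_{L^1}$. Hence $V(K_m,f)=0$. On the other hand, the four entries of the kernel of $K_m$ are bounded by $\|\Psi\|_{L^1}$, so
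$$V(K_m,f)\ge2\|\Psi\|_{L^1}\|f\|_{L^2}^2-4\|\Psi\|_{L^1}^2\|f\|_{L^1}^2.$$
For nonzero $f$ with sufficiently short support, this is positive unless $\Psi=0$. ∎

## 4 Limit theorems

Let $P_c$ be the projection onto the span of $\{\varphi_k:k<c\}$. Since $\theta_k\to\theta\in(0,\pi)$ uniformly, the sequence $e^{2i\omega_k}$ averages to zero on the scale $L$. The following estimates are proved in Appendix A.

**Proposition 4.1.** *Assume (A1) and let $f\in C_c^1$. The following hold uniformly for $|k-N|\le2M$ and $|c-N|\le2M$.*

**(a)** *For fixed $r$ and $|k-l|\le rL$,*
$$LF(k,l)=\sum_{\sigma=\pm1}e^{i\sigma(\omega_k-\omega_l)}\hat f\Big(\sigma\frac{k-l}L\Big)+o(1).$$

**(b)** *There is a function $\epsilon(r)$, tending to zero as $r\to\infty$, such that*
$$L\sum_{l:\,|l-k|>rL}F(k,l)^2\le\epsilon(r)+o(1),\qquad\sum_{\substack{j<c\le l\\l-j>rL}}F(j,l)^2\le\epsilon(r)+o(1).$$

**(c)** *With a constant $C$ independent of $f$, $\int(1+y^2)^{-1}d\nu_k\le C$ and*
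$$V(P_c,F)\le C\iint\Big(\frac{f(y)-f(y')}{y-y'}\Big)^2\nu_c(dy)\,\nu_{c-1}(dy').$$

### 4.1 Finitely many profiles

**Lemma 4.2.** *Assume (A1). Let $c_1,\dots,c_J$ satisfy $|c_j-N|\le3M/2$ and $|c_i-c_j|/L\to\infty$ for $i\ne j$. Put $\mathcal A_r=\bigcup_j\{k:|k-c_j|\le rL\}$. Suppose that $p$ has local limit $m_j$ at $c_j$. Suppose also that, for some fixed $R$, $p$ is identically $0$ or identically $1$ on each interval of the complement of $\mathcal A_R$. Then, for $f\in C_c^1$,*
$$\Lambda(K,F)\to\sum_{j\le J}\Lambda_{m_j}(f).$$
*Here $p$ need not be summable.*

*Proof.* Let $\Pi_r$ be the projection onto the levels in $\mathcal A_r$. We write $X\approx X^{(r)}$ if $\lim_{r\to\infty}\limsup_N\|X-X^{(r)}\|_2=0$.

We have $H(l,k)^2=p_k(1-p_l)F(k,l)^2$. Suppose this is nonzero and one index lies outside $\mathcal A_r$, where $r>R$. Then either the other index is in $\mathcal A_R$, or the two indices are separated by some $c_j$. In both cases $|k-l|>(r-R)L$. Proposition 4.1(b) therefore gives $H\approx\Pi_rH\Pi_r$. By (a), $\|H\|_2$ is then bounded.

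By Lemma 2.1(i) and Vitali's theorem, it suffices to prove convergence of the Taylor coefficients of (2.2) at $t=0$. They are finite linear combinations of traces
$$T=\operatorname{Tr}[HB_1\cdots B_iH^*B_{i+1}\cdots B_n],$$
where each $B$ is $K^{1/2}F^qK^{1/2}$ or $Q^{1/2}F^qQ^{1/2}$ for some $q\ge1$. Let $T(r)$ be obtained by replacing every factor $X$ by $\Pi_rX\Pi_r$.

By (b) applied to $f^q$, for fixed $r$ we have $\lim_{r'\to\infty}\limsup_N\|(1-\Pi_{r'})B\Pi_r\|_2=0$. So if $\|X\|_2$ is bounded and $X\approx\Pi_rX$, then $BX\approx\Pi_rBX\approx\Pi_rB\Pi_rX$. Apply this repeatedly, starting from $H$ and from $H^*$. It gives
$$\lim_{r\to\infty}\limsup_N|T-T(r)|=0.$$

Now fix $r$. By (b), the blocks of $\Pi_rF^q\Pi_r$ joining different centers tend to zero in Hilbert–Schmidt norm. Near one center, $T(r)$ is a cyclic sum of entries of powers of $F$, with a weight $p_k$ or $1-p_k$ at each vertex.

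Insert (a). Each edge acquires a sign. At a vertex between edges with signs $\sigma$ and $\sigma'$, the weight is multiplied by $e^{i(\sigma'-\sigma)\omega_k}$. The resulting weights converge weak-$*$ to $(m_j)_{\sigma\sigma'}$ or $(1-m_j)_{\sigma\sigma'}$. They depend on separate variables, so their product converges weak-$*$ as well. The remaining factors are continuous functions of the rescaled indices.

Since $\mathcal Ff\mathcal F^*$ has kernel $\delta_{\sigma\sigma'}\hat f(\sigma(s-s'))$, the limit is the corresponding trace for $(K_{m_j},f)$, with all frequencies restricted to $[-r,r]$. As $r\to\infty$ this restriction disappears, because the operator $H$ associated with $(K_{m_j},f)$ is Hilbert–Schmidt. ∎

### 4.2 Proof of Theorem 1.6

Part (i) follows from the two-sided bound in Lemma 2.1(i), applied to $F/V(K,F)^{1/2}$.

For (ii), set $p_k=\mathbf 1_{k<N}$ for $|k-N|>M$. By (A2) and Lemma 2.2, this changes $\Lambda$ and $V$ by $o(1)$. By (A2) and Proposition 4.1(a), it does not change the local limits considered below.

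**Lemma 4.3.** *If the variances are bounded, then $p=p^0+d$, where $p^0$ takes values in $\{0,1\}$ and has a bounded number of jumps, and $\sum|d_k|\le CL$. The jumps and the support of $d$ lie in $|k-N|\le M+2L$.*

*Proof.* Choose an even $f_1$ and an odd $f_2$ in $C_c^1$ with $|\hat f_1|,|\hat f_2|\ge1$ on $[1/2,5]$. By Proposition 4.1(a),
$$L^2\big(F_1(k,l)^2+F_2(k,l)^2\big)\ge3\qquad\text{for }L/2\le|k-l|\le5L,\ |k-N|\le2M.$$
Cut the levels into blocks of length $\lfloor L\rfloor$, and let $\pi_j$ be the average of $p$ on block $j$. Since $V(K,F)=\sum p_k(1-p_l)F(k,l)^2$, we get
$$\sum_{|j-j'|\in\{2,3\}}\pi_j(1-\pi_{j'})\le C.$$

On block $j$, let $p^0$ be an integer $e_j$ nearest to $\pi_j$. For $x,y\in[0,1]$, the quantity $x(1-y)+y(1-x)$ is at least $\min(x,1-x)$. This gives $\sum|d_k|\le CL$. The same quantity is at least $1/2$ when $x\le1/2\le y$. If $e_j\ne e_{j+1}$, then $e_{j+3}$ differs from one of them, so the number of jumps is bounded. ∎

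*Extraction of the centers.* Let $\rho$ be the measure with mass $|d_k|/L$ at $k$ and an additional unit mass at each jump of $p^0$. Its total mass is bounded. Given $c_1,\dots,c_J$, with $J\ge0$, put $\mathcal A_{J,R}=\bigcup_{j\le J}\{k:|k-c_j|\le RL\}$ and
$$\eta(J,R)=\limsup_N\sup_k\rho([k,k+L]\setminus\mathcal A_{J,R}),\qquad\eta_J=\lim_{R\to\infty}\eta(J,R).$$
If $\eta_J=0$, stop. Otherwise pass to a subsequence and choose $c_{J+1}$ such that $|c_{J+1}-c_j|/L\to\infty$ for $j\le J$ and $\rho([c_{J+1},c_{J+1}+L])\ge\eta_J/2$. Since the total mass is bounded, $\sum\eta_J<\infty$. Passing to subsequences can only decrease the $\eta_J$. Below, $J\to\infty$ means taking the last value of $J$ if the procedure stops.

After a diagonal extraction, we may assume the following.

- At each $c_j$, the rescaled $p^0$ converges to a step function, and $p$ has a local limit $m_j$. This limit is a profile, by Lemma 4.3 and because $e^{2i\omega_k}$ averages to zero.
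- For all integers $J,R$, the limits $\lambda_\pm^{J,R}=\lim_N2L^{-1}\sum_{k\notin\mathcal A_{J,R}}d_k^\pm$ exist, where $d_k^\pm$ are the positive and negative parts of $d_k$.

These limits decrease in $J$ and in $R$. Put $\lambda_\pm=\lim_J\lim_R\lambda_\pm^{J,R}$.

*The contribution of the profiles.* Take $J$ and then $R$ so large that $\eta(J,R)<1$. Then all jumps eventually lie in $\mathcal A_{J,R}$. Let $K^{J,R}$ have occupation numbers $p$ on $\mathcal A_{J,R}$ and $p^0$ elsewhere. Lemma 4.2 and the $L^1$ continuity of $\Lambda_m$ give
$$\lim_{R\to\infty}\lim_N\Lambda(K^{J,R},F)=\sum_{j\le J}\Lambda_{m_j}(f).\tag{4.1}$$

*The remainder.* Compare $K$ with $K^{J,R}$ using (2.5). Consider $k\notin\mathcal A_{J,R+r}$ with $d_k\ne0$ and $p_k^0=0$, so that $d_k>0$. For $|l-k|\le rL$, the interpolated occupation numbers satisfy $p_l(u)\le|d_l|$. By (2.6) and Proposition 4.1 applied to $e^f-1$,
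$$L\,|(\mathcal R(u)-g)(k,k)|\le CL\sum_lp_l(u)g(k,l)^2\le C\big(\epsilon(r)+(r+1)\eta(J,R)\big)+o(1).$$
So, up to this error, $L(\mathcal R(u)-F)(k,k)$ equals $2\int(e^f-1-f)$.

If instead $p_k^0=1$, then $d_k<0$. The second bound in (2.6) gives the value $-2\int(e^{-f}-1+f)$, with an error of the same form.

The levels in $\mathcal A_{J,R+r}\setminus\mathcal A_{J,R}$ contribute at most $C\sum_\pm(\lambda_\pm^{J,R}-\lambda_\pm^{J,R+r})+o(1)$. This tends to zero as $N\to\infty$ and then $R\to\infty$.

Let $N$, $R$, $J$ and $r$ tend to infinity in this order. Together with (4.1), this proves (1.3). The series converges because its terms are nonnegative and $\Lambda(K,F)$ is bounded.

*Each term is a random field.* Keep $p$ on $|k-c_j|\le RL$ only, and extend it on each side by the value of the background of $m_j$. Either this sequence or one minus it is summable. Its functional $\Lambda$ is therefore the log-Laplace functional of a centered point process or of its negative. By Lemma 4.2, it tends to $\Lambda_{m_j}$ as $N\to\infty$ and then $R\to\infty$. A finite pointwise limit of Laplace transforms on $\mathbb R^n$ is again a Laplace transform, and the laws converge. This completes (ii).

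*Part (iii).* Cramér's theorem says that independent summands of a Gaussian variable are Gaussian. So if the limit is Gaussian, every term of (1.3) is quadratic in $f$. This forces $\lambda_\pm=0$, and Proposition 3.2 and Lemma 3.3 identify the profiles. The converse follows from Section 3.2. ∎

### 4.3 Proof of Theorem 1.2

We prove the first assertion under a weaker hypothesis, which is needed for Corollary 1.4.

**Proposition 4.4.** *Assume (A1) and (A2). Suppose that $p$ has local limit $(\Psi,0)$ at $N$ for a shape $\Psi$, and that*
$$L^{-1}\sum_{|k-N|\le M}|p_k-\mathbf 1_{k<N}|\to\|\Psi-\psi_0\|_{L^1}.$$
*Then $\Lambda(K,F)\to\Lambda_{(\Psi,0)}(f)$ for all $f\in C_c^1$.*

*Proof.* The quantity $|p_k-\mathbf 1_{k<N}|$ is affine in $p_k$. By weak convergence, the part of the displayed sum with $|k-N|>RL$ therefore tends to $\int_{|s|>R}|\Psi-\psi_0|$. Replace $p_k$ by $\mathbf 1_{k<N}$ for $|k-N|>RL$. By Lemma 2.2, (A2) and Proposition 4.1(a), this changes $\Lambda$ by at most a constant times that integral, plus $o(1)$. Apply Lemma 4.2 and let $R\to\infty$. ∎

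The $L^1$ convergence in Theorem 1.2 implies these hypotheses, since $e^{2i\omega_k}$ averages to zero. Formula (1.1) is (3.1). Every shape occurs: take for $p_k$ the averages of $\Psi$ over cells of length $1/L$ inside the window.

For the GUE, take $M=\sqrt{NL}$ and let $\vartheta_k^2=\varphi_k^2\,d\mu/dx$. The classical bulk asymptotics of the Hermite functions and kernel [JL, Appendix A] give constants $\varepsilon,C>0$ such that, for $|x-x_0|\le\varepsilon$,
$$\vartheta_k(x)^2\le C\quad\text{for }k\ge(1-\varepsilon)N,\qquad\sum_{k<N}\vartheta_k(x)^2\le CN.$$
So on any compact interval, the measures $\nu_k$ with $k\ge(1-\varepsilon)N$ have uniformly bounded densities. The density of $\nu^{\rm out}$ there is at most
$$\frac CL\sum_{|k-N|>M}|p_k-\mathbf 1_{k<N}|+\frac{CN}L\big(1-\Psi(-\varepsilon N/L)\big).$$
This tends to zero, because $|\Psi-\psi_0|$ is integrable and monotone on each half-line. Thus (A2) holds. Monotonicity also gives the required $L^1$ convergence.

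Now let $f\in C_c^1$ be supported in $[-B,B]$. By Lemma 2.2 and Proposition 4.1(c), for $N\ge N_0(B)$,
$$\operatorname{Var}\tilde\Xi f\le V(P_N,F)+\sum_k|p_k-\mathbf 1_{k<N}|\,(F^2)(k,k)\le C_B\big(\|f\|_{L^2}^2+\|f\|_{H^{1/2}}^2\big).\tag{4.2}$$
To bound the double integral in (c), use the density bounds on $[-2B,2B]^2$. Outside this square, the integrand is at most $C_Bf(y)^2/(1+y'^2)$ plus the symmetric term.

By mollification and Fatou's lemma, (4.2) extends to compactly supported $f\in H^{1/2}$. It also passes to the limit field, which therefore extends to such $f$ by continuity in $L^2(\mathbb P)$. Since (4.2) is uniform in $N$, approximation by smooth functions proves convergence in law. ∎

**Remark 4.5.** Symmetrizing the variance gives $V(K,F)\ge\sum_kp_k(1-p_k)(F^2)(k,k)$. Suppose that $p_k=\Psi((k-N)/L)$, where $\Psi$ decreases from $1$ to $0$ but $\Psi-\psi_0\notin L^1$. Then $\int\Psi(1-\Psi)=\infty$. By Proposition 4.1(a), the variance diverges for every nonzero $f\in C_c^1$.

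### 4.4 Proof of Corollary 1.4

Let $q=e^{-1/\tau L}$, $I_k=\mathbf 1_{k\in\mathcal S}$ and $n_k=\mathbb EI_k$. The partition function is $Z_N=q^{N(N-1)/2}/\prod_{j=1}^N(1-q^j)$.

Let $e_j$ be the elementary symmetric functions of $\{q^l:l\ne k\}$. Then $Z_N=e_N+q^ke_{N-1}$ and $n_k/(1-n_k)=q^ke_{N-1}/e_N$. Newton's inequalities $e_{j-1}e_{j+1}\le e_j^2$ give
$$\frac{Z_{N-1}}{Z_N}\le\frac{e_{N-1}}{e_N}\le\frac{Z_N}{Z_{N+1}}=q^{-N}(1-q^{N+1}).$$
Since $q\to1$ and $q^N\to0$, it follows that $n_k=\psi_\tau((k-N)/L+o(1))$ uniformly in $k$.

The same inequalities, with two variables omitted, give $\operatorname{Cov}(I_k,I_l)\le0$ for $k\ne l$. Since $\sum I_k$ is constant, for bounded coefficients $z_k$ we get
$$\operatorname{Var}\sum_kz_kI_k=\tfrac12\sum_{k\ne l}|z_k-z_l|^2\,|\operatorname{Cov}(I_k,I_l)|\le2\sum_k|z_k|^2n_k(1-n_k).\tag{4.3}$$
Here $\sum n_k(1-n_k)=O(L)$, so the averages $L^{-1}\sum z_kI_k$ concentrate.

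Consequently the hypotheses of Proposition 4.4, with $\Psi=\psi_\tau$, hold in probability for $p_k=I_k$. For (A2), use Markov's inequality and the estimate of Section 4.3. Only countably many limits are involved, so every subsequence has a further subsequence along which they hold almost surely. Thus, for $f\in C_c^1$, the conditional law of the conditionally centered statistic converges in probability to (1.2).

The conditional mean is $\sum_kI_kF(k,k)$, and its variance tends to zero by (4.3). Indeed, $F(k,k)=O(1/L)$ in the window, and outside it we use $F(k,k)^2\le(F^2)(k,k)$ and the bound on $\mathbb E\nu^{\rm out}$. This proves the corollary for $f\in C_c^1$.

Finally, Lemma 2.2 and (4.3) bound the total variance by $V(P_N,F)+3\sum_k|n_k-\mathbf 1_{k<N}|(F^2)(k,k)$. So the extension to $H^{1/2}$ proceeds as in Section 4.3. ∎

## Appendix A. Asymptotics of the orthogonal polynomials

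We prove Proposition 4.1. Fix $\zeta$ with $\operatorname{Im}\zeta>0$, and put $z=x_0+2\pi v\zeta/L$.

*Transfer matrices.* Let $\gamma_k$ be the root of $z=b_k+a_k(\gamma+\gamma^{-1})$ near $e^{-i\theta}$. Uniformly for $|k-N|\le3M$,
$$\gamma_k=\exp\big(-i\theta_k+(2\pi i\zeta+o(1))/L\big).$$
For a solution $u$ of the recurrence at $z$, write $u_k=\alpha_k+\beta_k$ and $u_{k-1}=\gamma_k^{-1}\alpha_k+\gamma_k\beta_k$. The matrix taking $(\alpha_k,\beta_k)$ to $(\alpha_{k+1},\beta_{k+1})$ is
$$\operatorname{diag}(\gamma_k,\gamma_k^{-1})+O(|a_{k+1}-a_k|+|b_{k+1}-b_k|).$$
By (A1), for fixed $r$ and $0\le l-k\le rL$, the transfer matrix from $k$ to $l$ is therefore
$$\operatorname{diag}(E_{kl},E_{kl}^{-1})+o(1),\qquad E_{kl}=e^{-i(\omega_l-\omega_k)+2\pi i\zeta(l-k)/L}.\tag{A.1}$$

*The Green function.* The flux $j_k=a_k\operatorname{Im}(u_{k-1}\bar u_k)$ satisfies $j_{k+1}=j_k-|u_k|^2\operatorname{Im}z$. In the window,
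$$j_k=a\sin\theta\,(|\alpha_k|^2-|\beta_k|^2)+o(|\alpha_k|^2+|\beta_k|^2).$$
For $u_k=\varphi_k(z)$ we have $j_0=0$. So $j_k\le0$, and $|\alpha_k|\le2|\beta_k|$ in the window.

Next take $u_k=w_k:=\int\varphi_k(x)(x-z)^{-1}d\mu$, with the convention $a_0w_{-1}=-1$. Parseval's identity gives $j_0=\operatorname{Im}w_0=\operatorname{Im}z\sum|w_k|^2$. So $j_k\ge0$, and $|\beta_k|\le2|\alpha_k|$ in the window.

Transport the first inequality forwards, and the second backwards, over $rL$ steps using (A.1). In each case the ratio improves to $2e^{-4\pi r\operatorname{Im}\zeta}+o(1)$. Since $r$ is arbitrary, uniformly for $|k-N|\le5M/2$,
$$\varphi_{k-1}(z)=(e^{-i\theta}+o(1))\varphi_k(z),\qquad w_{k-1}=(e^{i\theta}+o(1))w_k,\qquad w_l=(E_{kl}+o(1))w_k.$$
The Wronskian $a_k(\varphi_{k-1}(z)w_k-\varphi_k(z)w_{k-1})$ equals $1$, so $\varphi_k(z)w_k\to i/v$. By orthogonality, $\int\varphi_k\varphi_l(x-z)^{-1}d\mu=\varphi_k(z)w_l$ for $k\le l$. Therefore
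$$\int\frac{d\nu_{kl}(y)}{y-\zeta}=2\pi iE_{kl}+o(1).\tag{A.2}$$

*Weak convergence.* Taking $k=l$ and $\zeta=i$ in (A.2) gives $\int(1+y^2)^{-1}d\nu_k\to2\pi$. Also $|\nu_{kl}|\le\frac12(\nu_k+\nu_l)$.

Consider any sequence of indices $k\le l$ with $(l-k)/L\to s$ and $e^{i(\omega_l-\omega_k)}\to e^{i\omega}$. We claim that
$$\frac{\nu_{kl}(dy)}{1+y^2}\to\frac{2\cos(2\pi sy-\omega)\,dy}{1+y^2}\tag{A.3}$$
against all bounded continuous functions.

By (A.2), its complex conjugate, and the residue theorem, this holds against
$$\frac{1+y\zeta}{y-\zeta}=(1+y^2)\Big(\frac1{y-\zeta}-\frac y{1+y^2}\Big)$$
for every non-real $\zeta$. These functions span a dense subspace of $C(\mathbb R\cup\{\infty\})$. For $k=l$ the measures are positive and the limit has no mass at infinity, so they are tight. By domination they are tight for all $k,l$, which proves (A.3). Since the sequence was arbitrary, part (a) follows uniformly.

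*Tails.* By (A.3), $L\sum_lF(k,l)^2=\int f^2d\nu_k\to2\|f\|_{L^2}^2$. By (a) and the averaging of $e^{2i\omega_l}$, the terms with $|l-k|\le rL$ tend to $2\int_{-r}^r|\hat f|^2$. Subtracting gives the first estimate in (b).

The Christoffel–Darboux formula gives
$$V(P_c,F)=\frac{a_c^2}{(2\pi v)^2}\iint\Big(\frac{f(y)-f(y')}{y-y'}\Big)^2d\big(\nu_c\otimes\nu_{c-1}-\nu_{c,c-1}\otimes\nu_{c,c-1}\big).$$
Part (c) follows from $2|AB|\le A^2+B^2$, applied with $A=\varphi_c(x)\varphi_{c-1}(x')$ and $B=\varphi_{c-1}(x)\varphi_c(x')$.

The integrand, multiplied by $(1+y^2)(1+y'^2)$, is bounded and continuous. By (A.3), the measure in parentheses tends to $4\sin^2\theta\,dy\,dy'$. Hence
$$\sum_{j<c\le l}F(j,l)^2=V(P_c,F)\to\frac1{4\pi^2}\iint\Big(\frac{f(y)-f(y')}{y-y'}\Big)^2dy\,dy'=\|f\|_{H^{1/2}}^2.$$
By (a), the terms with $l-j\le rL$ tend to $\int_{-r}^r|s||\hat f(s)|^2ds$. Subtracting gives the second estimate in (b). ∎

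## Appendix B. The fourth cumulant of the MNS field

This check is independent of the proofs above and is not used in them. The argument of [JL, Section 4.4] uses test functions whose Fourier transforms concentrate at $\pm1$. For a cutoff $X\to\infty$, let
$$\Sigma_{j_1\dots j_n}=\int_{-X}^\infty\prod_i\psi_\tau(s+j_i-\bar\jmath)\,ds,$$
where $\bar\jmath$ is the midpoint of the smallest and largest $j_i$. The standard cumulant formula reduces to a sum over the six closed walks of length four with steps $\pm1$. It shows that the leading term of the fourth cumulant is proportional to
$$\Sigma_0-2\Sigma_{00}-4\Sigma_{01}-\Sigma_{02}+4(\Sigma_{001}+\Sigma_{011}+\Sigma_{012})-2\Sigma_{0011}-4\Sigma_{0112}.\tag{B.1}$$

With $c_j=\frac12\coth(j/2\tau)$, the Fermi–Dirac function satisfies
$$\psi_\tau(s)\psi_\tau(s+j)=(c_j+\tfrac12)\psi_\tau(s+j)-(c_j-\tfrac12)\psi_\tau(s).$$
Put $c=c_1$, $A=\Sigma_0$ and $B=\Sigma_{00}$. Up to errors that vanish as $X\to\infty$, this identity gives
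$$\Sigma_{01}=A-c,\qquad\Sigma_{02}=A-2c_2,\qquad\Sigma_{001}+\Sigma_{011}=A+B-2c,\qquad\Sigma_{012}=A-c-c_2,$$
$$\Sigma_{0011}=(2c^2+\tfrac12)B-c-(2c^2-\tfrac12)(A-c),$$
$$\Sigma_{0112}=(2c^2+\tfrac12)(A-c)-c-(c^2-\tfrac14)(A+B-2c_2).$$
In (B.1), the terms in $A$ and $B$ cancel, leaving $c+4c^3-8c^2c_2$. This is zero, since $c_2=(4c^2+1)/8c$. The nonzero numerical value reported in [JL] is therefore in error.
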